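\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[A short proof of the onset of pattern formation]{A short proof of the onset of pattern formation for the stochastic Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15}
\keywords{stochastic Allen-Cahn equation, phase separation, unstable equilibrium}

\begin{document}

\begin{abstract}
Consider the Allen-Cahn equation on $[-|\ln\eps|,|\ln\eps|]$, with zero initial and boundary values, forced by $\sqrt\eps$ times a space-time white noise. Brassesco, Valle and Vares proved that the solution leaves zero by splitting into regions where it is near $+1$ or $-1$, and that these regions follow the sign of an asymptotically smooth Gaussian process. We give a short and elementary proof of their theorem. The solution is compared with a single explicit function, on the whole interval and from time zero up to the separation of the phases. The comparison also gives the profile between the phases and a rate of convergence.
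\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and main result}

The equation
\[
\partial_t u=\tfrac12\partial_x^2u+u-u^3
\]
of S.~M. Allen and J.~W. Cahn \cite{AC} models a medium with two stable phases, $u=\pm1$, separated by the unstable state $u=0$. Its perturbation by a weak space-time white noise was studied by W. Faris and G. Jona-Lasinio in \cite{FJ}. If the system starts at the unstable state, the noise decides which phase appears at each place. The resulting random pattern was described by A. De Masi, A. Pellegrinotti, E. Presutti and M.~E. Vares \cite{DPPV} for a related particle system, and by S. Brassesco, G. Valle and M.~E. Vares \cite{BVV} for the stochastic equation. This note gives a simpler proof of the main theorem of \cite{BVV}.

For $0<\eps\le\e^{-1}$ let $L=L_\eps=|\ln\eps|$, and consider
\begin{equation}\label{spde}
\begin{cases}
\partial_t u_\eps=\frac12\partial_x^2u_\eps+u_\eps-u_\eps^3+\sqrt\eps\,\dot W
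&\text{in }[-L,L]\times[0,\infty),\\[2pt]
u_\eps(\pm L,t)=0,\qquad u_\eps(x,0)=0,
\end{cases}
\end{equation}
with $\dot W$ a space-time white noise. Write $P_t$ for the semigroup generated by $\frac12\partial_x^2$ with Dirichlet conditions on $[-L,L]$, and $h_L(x,y,t)$ for its kernel. We abbreviate $f(\cdot,t)$ to $f(t)$. As in \cite{BVV,FJ,W}, the solution of \eqref{spde} is by definition the continuous process satisfying
\begin{equation}\label{mild}
u_\eps(t)=\sqrt\eps\,Z_\eps(t)-\int_0^t\e^{t-s}P_{t-s}\big(u_\eps^3(s)\big)\,ds,
\end{equation}
where $Z_\eps$ is the continuous version of
\begin{equation}\label{defZ}
Z_\eps(x,t)=\int_0^t\int_{-L}^{L}\e^{t-s}h_L(x,y,t-s)\,dW_{y,s}.
\end{equation}
For $b\ge0$ define the times
\[
\hat T_\eps=\tfrac12|\ln\eps|,\qquad
T^b_\eps=\hat T_\eps+\tfrac14\ln|\ln\eps|+b,
\]
and the rescaled Gaussian term
\[
Y_\eps(r)=\sqrt\eps\,Z_\eps\big(r\sqrt L,\hat T_\eps\big),\qquad |r|\le\sqrt L .
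\]
Extended by zero, $Y_\eps$ is a random element of $\mathbf C(\mathbb R)$, the space of continuous functions with the topology of locally uniform convergence. Finally, put
\[
\Phi(a)=\frac{a}{\sqrt{1+a^2}} .
\]

Statement (a) and the limit \eqref{main} below make up \cite[Theorem 1.1]{BVV}. The bound \eqref{profile} is the stronger form in which we obtain \eqref{main}.

\begin{theorem}\label{thm}
With $L=|\ln\eps|$, the following hold.
\begin{itemize}
\item[\rm(a)] As $\eps\to0$, the law of $(8\pi L)^{1/4}Y_\eps$ on $\mathbf C(\mathbb R)$ converges weakly to that of a centered Gaussian process $Y$ with differentiable paths and covariance $\e^{-(r-r')^2/2}$.
\item[\rm(b)] For all $K<\infty$, $\vartheta>0$ and $\varrho>0$,
\begin{equation}\label{main}
\lim_{b\to\infty}\limsup_{\eps\to0}\,
\bP\bigg(\sup_{\substack{|r|\le K\\ |Y_\eps(r)|>\vartheta L^{-1/4}}}
\big|u_\eps(r\sqrt L,T^b_\eps)-\sgn Y_\eps(r)\big|>\varrho\bigg)=0 .
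\end{equation}
In fact, there is an absolute constant $C$ such that, for all $\eps\le\e^{-1}$ and $b\ge0$,
\begin{equation}\label{profile}
\bE\sup_{|r|\le\sqrt L}\Big|u_\eps(r\sqrt L,T^b_\eps)-\Phi\big(\e^bL^{1/4}Y_\eps(r)\big)\Big|
\le C\,\e^{3b}L^{-1/4}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The order of the limits in \eqref{main} is the one used in the proof in \cite{BVV}. By \eqref{rate} below, one may also let $\eps\to0$ and $b\to\infty$ together, provided $\e^{3b}=o(L^{1/4})$, and one may take $K=\sqrt L$. For fixed $b$, (a) and \eqref{profile} show that $u_\eps(\,\cdot\,\sqrt L,T^b_\eps)$ converges in distribution to $\Phi\big((8\pi)^{-1/4}\e^bY\big)$.
\end{remark}

The idea of approximating the solution by $\Phi$ of a solution of the linearized equation is not new. In physics it goes back to M. Suzuki \cite{S} and to K. Kawasaki, M.~C. Yalabik and J.~D. Gunton \cite{KYG}; see also \cite{PW}. Comparison functions built from the flow of $\dot v=v-v^3$ were used by X. Chen \cite{C} to prove generation of interfaces, and by K. Lee \cite{L} in the presence of white noise. Closest to our method is the work of M. Hairer, K. L\^e and T. Rosati \cite{HLR} on the unforced equation with a random initial condition. After an initial layer, treated by a Wild expansion, they compare the solution with this flow composed with the heat flow, and obtain the same limiting profile. Section \ref{sec:comp} follows that idea.

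Our contribution is a splitting of the Gaussian term that lets such a comparison start at time zero, in spite of the white noise, and requires only crude estimates. The splitting applies to each long wave a device familiar from exit problems near unstable points (see \cite{B,D}): the noise is traded for a Gaussian initial condition.

\subsection{Outline of the proof}

There are two stages.

\smallskip
\noindent{\bf Scaling Stage.} We write $\sqrt\eps Z_\eps=\ell+\xi$, where $\ell$ is a finite sine sum that solves the linearized equation \emph{without noise}. The triangle inequality bounds $\ell$ and its derivatives, and the remainder $\xi$ is dominated by a small multiple of a Brownian bridge. The covariance of $\ell$ is a Riemann sum, whose limit gives (a).

\smallskip
\noindent{\bf Comparison Stage.} The function $\Phi(\ell)+\xi$ solves \eqref{spde} up to an error of cubic order, which grows in time at exponential rate $3$. Since $u\mapsto u^3$ is increasing, the equation amplifies errors at rate at most $1$. The accumulated error is therefore bounded by a constant times the bound on the final one. The latter is small because $\ell$ varies slowly in space and $\xi$ is small. This gives (b).

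\smallskip
The proof in \cite{BVV} uses the inequalities of Dudley and Borell, a coupling with the Gaussian term on the whole line, a comparison theorem and a priori bounds for the stochastic equation, two restarts by the Markov property, and two localization arguments. None of these is needed here. Beyond the definition of the solution and elementary inequalities, we use only the sine expansions of $h_L$ and of the Brownian bridge, and Kolmogorov's tightness criterion. The two stages occupy Sections \ref{sec:scaling} and \ref{sec:comp}.

\section{Scaling Stage}\label{sec:scaling}

Throughout, $C$ denotes constants that do not depend on $\eps$, $b$ or the space and time variables. We write $\|f\|$ for the supremum norm on $[-L,L]$, and $\tn{f}=(\bE\|f\|^3)^{1/3}$ when $f$ is random. We also set
\[
A=\sqrt{\eps L},\qquad\text{so that}\qquad A\,\e^{\hat T_\eps}=\sqrt L .
\]

\subsection{Splitting of the Gaussian term}

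For $n\ge1$ let
\[
k_n=\frac{n\pi}{2L},\qquad \psi_n(x)=\frac{\sin(k_n(x+L))}{\sqrt L},\qquad \mu_n=1-\frac{k_n^2}{2}.
\]
The $\psi_n$ form an orthonormal basis of $L^2[-L,L]$, and $\e^th_L(x,y,t)=\sum_n\e^{\mu_nt}\psi_n(x)\psi_n(y)$. Hence $\beta_n(t)=\int_0^t\int_{-L}^L\psi_n(y)\,dW_{y,s}$ are independent standard Brownian motions, and for each $(x,t)$ formula \eqref{defZ} becomes
\begin{equation}\label{series}
Z_\eps(x,t)=\sum_{n\ge1}\psi_n(x)\int_0^t\e^{\mu_n(t-s)}\,d\beta_n(s)\qquad\text{in }L^2(\bP).
\end{equation}
We keep the terms with $k_n\le1$ and extend their integrals to infinity. That is, we let
\[
\gamma_n=\int_0^\infty\e^{-\mu_ns}\,d\beta_n(s)\qquad(k_n\le1),
\]
which are independent centered Gaussian variables with variances $(2-k_n^2)^{-1}\le1$, and we define
\begin{equation}\label{split}
\ell(x,t)=\sqrt\eps\sum_{k_n\le1}\gamma_n\,\e^{\mu_nt}\,\psi_n(x),\qquad
\xi=\sqrt\eps\,Z_\eps-\ell .
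\end{equation}
Both functions are continuous and vanish at $x=\pm L$. Moreover $\ell$ is smooth and
\begin{equation}\label{lin}
\partial_t\ell=\tfrac12\partial_x^2\ell+\ell .
\end{equation}
The process $\ell$ is not adapted. This causes no difficulty, because we shall only apply ordinary calculus to its paths.

\begin{lemma}\label{lem:gauss}
For all $t\ge0$ and $j=0,1,2$,
\[
\tn{\partial_x^j\ell(t)}\le CA\,\e^{t}(1+t)^{-\frac{j+1}2},
\qquad
\tn{\xi(t)}\le CA\,\e^{3t/4}.
\]
\end{lemma}

\begin{proof}
For $0\le k\le1$ we have
\[
k^j\e^{-k^2t/2}\le \e^{1/2}k^j\e^{-k^2(1+t)/2}\le C(1+t)^{-j/2}\e^{-k^2(1+t)/4}.
\]
The last expression decreases in $k$, and the $k_n$ have spacing $\pi/(2L)$. Therefore
\begin{equation}\label{sum}
\frac1L\sum_{k_n\le1}k_n^j\,\e^{-k_n^2t/2}
\le C(1+t)^{-\frac j2}\int_0^\infty\e^{-k^2(1+t)/4}\,dk\le C(1+t)^{-\frac{j+1}2}.
\end{equation}
The first bound follows from \eqref{sum} and Minkowski's inequality, since
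\[
\|\partial_x^j\ell(t)\|\le A\,\e^t\,\frac1L\sum_{k_n\le1}|\gamma_n|\,k_n^j\,\e^{-k_n^2t/2}.
\]

For the second bound, fix $t$ and put $\sigma^2=2\eps\,\e^{3t/2}$. By \eqref{series} and \eqref{split}, $\xi(x,t)=\sum_n\xi_n\psi_n(x)$ with independent centered Gaussian coefficients $\xi_n$. If $k_n\le1$, then
\[
\bE\,\xi_n^2=\eps\int_t^\infty\e^{2\mu_n(t-s)}\,ds\le\eps\le\frac{\sigma^2}{k_n^2}.
\]
If $k_n>1$, then $2\mu_n\le\frac32-\frac12k_n^2$, and
\[
\bE\,\xi_n^2=\eps\int_0^t\e^{2\mu_ns}\,ds
\le\eps\,\e^{3t/2}\int_0^\infty\e^{-k_n^2s/2}\,ds=\frac{\sigma^2}{k_n^2}.
\]
The standard Brownian bridge $B$ on $[-L,L]$ has covariance $\sum_nk_n^{-2}\psi_n(x)\psi_n(y)$. So the covariance of $\sigma B$ minus that of $\xi(t)$ is positive semidefinite. Consequently, on any finite set $F\subset[-L,L]$, $\sigma B$ has the law of $\xi(t)$ plus an independent centered Gaussian vector. Jensen's inequality gives
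\[
\bE\max_{x\in F}|\xi(x,t)|^3\le\bE\max_{x\in F}|\sigma B(x)|^3
\]
(a simple case of Anderson's comparison \cite{A}). Letting $F$ increase to a dense set, we get $\tn{\xi(t)}\le\sigma\tn{B}$. By Brownian scaling, $\tn{B}=C\sqrt L$.
\end{proof}

\subsection{Scaling limit of the Gaussian term}

\begin{proof}[Proof of {\rm(a)} in Theorem \ref{thm}]
With independent standard Gaussian variables $g_m$, the series
\[
Y(r)=\e^{-r^2/2}\sum_{m\ge0}\frac{g_m\,r^m}{\sqrt{m!}}
\]
is almost surely an entire function, and its covariance is $\e^{-(r-r')^2/2}$.

Put $q_n=k_n\sqrt L=n\pi/(2\sqrt L)$. Since $\sqrt\eps\,\e^{\mu_n\hat T_\eps}=\e^{-q_n^2/4}$, we have
\[
X_\eps(r):=(8\pi L)^{1/4}\ell(r\sqrt L,\hat T_\eps)
=\Big(\frac{8\pi}L\Big)^{1/4}\sum_{q_n\le\sqrt L}\gamma_n\,\e^{-q_n^2/4}\sin\Big(q_nr+\frac{n\pi}2\Big),
\]
and the sum defines $X_\eps$ on all of $\mathbb R$. By Lemma \ref{lem:gauss},
\[
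\bE\sup_{|r|\le\sqrt L}\big|(8\pi L)^{1/4}Y_\eps(r)-X_\eps(r)\big|
=(8\pi L)^{1/4}\,\bE\|\xi(\hat T_\eps)\|\le CL^{3/4}\e^{-L/8}\to0 .
\]
It is thus enough to prove that $X_\eps$ converges to $Y$ in distribution.

The covariance $\bE[X_\eps(r)X_\eps(r')]$ equals
\[
\sqrt{\frac{8\pi}L}\sum_{q_n\le\sqrt L}\frac{\e^{-q_n^2/2}}{2-q_n^2/L}\,
\sin\Big(q_nr+\frac{n\pi}2\Big)\sin\Big(q_nr'+\frac{n\pi}2\Big).
\]
The product of sines is $\sin(q_nr)\sin(q_nr')$ for even $n$, and $\cos(q_nr)\cos(q_nr')$ for odd $n$. Each parity gives a Riemann sum of mesh $\pi/\sqrt L$, with summands bounded by $\e^{-q_n^2/2}$. By dominated convergence the covariance tends to
\[
\sqrt{\frac2\pi}\int_0^\infty\e^{-q^2/2}\cos\big(q(r-r')\big)\,dq=\e^{-(r-r')^2/2}.
\]
As the processes are centered and Gaussian, their finite dimensional distributions converge. Furthermore,
\[
\bE|X_\eps(r)-X_\eps(r')|^2\le|r-r'|^2\sqrt{\frac{8\pi}L}\sum_{n\ge1}q_n^2\,\e^{-q_n^2/2}\le C|r-r'|^2 .
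\]
By Kolmogorov's criterion \cite[Corollary 14.9]{K}, a family of continuous processes that satisfies this bound and is tight at $r=0$ is tight in $\mathbf C(\mathbb R)$. This proves (a).
\end{proof}

\section{Comparison Stage}\label{sec:comp}

Let $w$ and $f$ be continuous on $[-L,L]\times[0,\infty)$, with $w(\pm L,t)=0$, and let $\alpha\in\mathbb R$. We understand the equation $\partial_tw=\frac12\partial_x^2w+\alpha w+f$ in the mild sense:
\begin{equation}\label{duhamel}
w(t)=\e^{\alpha t}P_tw(0)+\int_0^t\e^{\alpha(t-s)}P_{t-s}f(s)\,ds .
\end{equation}
This is equivalent to the equations $\dot w_n=(\alpha-k_n^2/2)w_n+f_n$ for the coefficients in the basis $(\psi_n)$. In particular, smooth solutions are mild solutions, and a constant multiple of $w$ may be moved between the terms $\alpha w$ and $f$. We write $\mathcal D=\partial_t-\frac12\partial_x^2-1$.

The first lemma is the usual maximum principle. We include a proof because our solutions are only continuous.

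\begin{lemma}\label{lem:max}
Suppose that $\mathcal Dw=-cw+R$, where $c$ and $R$ are continuous functions and $c\ge0$. Then
\[
\|w(t)\|\le\e^t\|w(0)\|+\int_0^t\e^{t-s}\|R(s)\|\,ds,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Work on a bounded time interval, and let $M$ be the maximum of $c$ there. Use \eqref{duhamel} with $\alpha=1-M$ and $f=(M-c)w+R$. Since $0\le M-c\le M$ and $P_t$ is a contraction for $\|\cdot\|$, the function $m(t)=\e^{(M-1)t}\|w(t)\|$ satisfies
\[
m(t)\le m(0)+\int_0^t\big(M\,m(s)+\e^{(M-1)s}\|R(s)\|\big)\,ds .
\]
Gronwall's inequality gives $m(t)\le\e^{Mt}\big(m(0)+\int_0^t\e^{-s}\|R(s)\|\,ds\big)$, which is the claim.
\end{proof}

From $\Phi'(a)=(1+a^2)^{-3/2}$ and $\Phi''(a)=-3a(1+a^2)^{-5/2}$ we obtain
\begin{equation}\label{Phi}
\begin{gathered}
a\Phi'(a)=\Phi(a)-\Phi(a)^3,\\
|\Phi'(a)|\le1,\qquad |\Phi''(a)|\le3|a|,\qquad |a-\Phi(a)|\le\tfrac12|a|^3 .
\end{gathered}
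\end{equation}

\begin{lemma}\label{lem:comp}
Let $U=\Phi(\ell)+\xi$. For all $t\ge0$,
\[
\bE\|u_\eps(t)-U(t)\|\le CA^3\e^{3t}(1+t)^{-5/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{split},
\[
w:=u_\eps-U=\big(u_\eps-\sqrt\eps Z_\eps\big)+\big(\ell-\Phi(\ell)\big).
\]
Equation \eqref{mild} says that $\mathcal D(u_\eps-\sqrt\eps Z_\eps)=-u_\eps^3$. The function $\ell-\Phi(\ell)$ is smooth and vanishes at $x=\pm L$. By \eqref{lin}, the chain rule and \eqref{Phi},
\begin{align*}
\mathcal D\big(\ell-\Phi(\ell)\big)
&=\Phi(\ell)-\ell\,\Phi'(\ell)+\tfrac12\Phi''(\ell)(\partial_x\ell)^2\\
&=\Phi(\ell)^3+\tfrac12\Phi''(\ell)(\partial_x\ell)^2 .
\end{align*}
Adding the two equations, we find that almost surely $\mathcal Dw=-cw+R$, with
\[
c=u_\eps^2+u_\eps U+U^2\ge0,\qquad
R=\tfrac12\Phi''(\ell)(\partial_x\ell)^2+\Phi(\ell)^3-\big(\Phi(\ell)+\xi\big)^3 .
\]
By \eqref{Phi} and $|\Phi(a)|\le|a|$,
\[
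|w(0)|\le\tfrac12|\ell(0)|^3,\qquad
|R|\le\tfrac32|\ell|\,|\partial_x\ell|^2+3|\xi|\big(|\ell|+|\xi|\big)^2 .
\]
H\"older's inequality and Lemma \ref{lem:gauss} now give $\bE\|w(0)\|\le CA^3$ and
\[
\bE\|R(s)\|\le CA^3\e^{3s}\big((1+s)^{-5/2}+\e^{-s/4}\big)\le CA^3\e^{3s}(1+s)^{-5/2}.
\]
Apply Lemma \ref{lem:max} to each path and take expectations:
\[
\bE\|w(t)\|\le CA^3\e^{3t}\Big(\e^{-2t}+\int_0^t\e^{-2(t-s)}(1+s)^{-5/2}\,ds\Big).
\]
Since $1+t\le(1+s)(1+t-s)$, the expression in parentheses is at most $C(1+t)^{-5/2}$.
\end{proof}

\begin{proof}[Proof of {\rm(b)} in Theorem \ref{thm}]
Write $\hat T=\hat T_\eps$, $T=T^b_\eps$ and $\tau=T-\hat T$. Then
\[
T\ge\hat T=L/2,\qquad \e^\tau=\e^bL^{1/4},\qquad A\,\e^T=\e^bL^{3/4}.
\]
The argument of $\Phi$ in \eqref{profile} is the value of $\e^\tau\big(\ell(\hat T)+\xi(\hat T)\big)$ at $x=r\sqrt L$. Since $|\Phi'|\le1$, the supremum in \eqref{profile} is at most
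\[
\|u_\eps(T)-U(T)\|+\big(\|\xi(T)\|+\e^\tau\|\xi(\hat T)\|\big)+\|\ell(T)-\e^\tau\ell(\hat T)\| .
\]
By \eqref{lin}, $\ell(T)-\e^\tau\ell(\hat T)=\frac12\int_{\hat T}^T\e^{T-s}\partial_x^2\ell(s)\,ds$. Hence Lemmas \ref{lem:comp} and \ref{lem:gauss} bound the expectations of the three terms, respectively, by
\begin{align*}
C(A\,\e^T)^3L^{-5/2}&=C\e^{3b}L^{-1/4},\\
CA\,\e^T\e^{-\hat T/4}&=C\e^bL^{3/4}\e^{-L/8},\\
C\tau A\,\e^TL^{-3/2}&\le C\e^{2b}L^{-1/2},
\end{align*}
where the last line uses $\tau\le\e^\tau$. This proves \eqref{profile}.

For $a\ne0$ we have $|\Phi(a)-\sgn a|=1-(1+a^{-2})^{-1/2}\le1/(2a^2)$. Taking $a=\e^bL^{1/4}Y_\eps(r)$, we deduce from \eqref{profile} that
\begin{equation}\label{rate}
\bE\sup_{\substack{|r|\le\sqrt L\\ |Y_\eps(r)|>\vartheta L^{-1/4}}}
\big|u_\eps(r\sqrt L,T^b_\eps)-\sgn Y_\eps(r)\big|
\le\frac{C\e^{3b}}{L^{1/4}}+\frac{\e^{-2b}}{2\vartheta^2},
\end{equation}
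with the convention that an empty supremum is zero. Markov's inequality gives \eqref{main}.
\end{proof}

\end{document}
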